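\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}

\title[Uniform specialisation]{Uniform specialisation with applications to mild boundedness}
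\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Bommel, Javanpeykar and Kamenova conjectured that projective varieties without rational curves are mildly bounded. We prove this over every algebraically closed field of characteristic zero, including $\Qbar$, whenever the subvarieties of Kodaira dimension at most zero are normalised by \'etale quotients of abelian varieties. This covers all surfaces, all threefolds of non-zero Kodaira dimension, and all varieties with a large local system. The proof combines the recently announced solution of the geometric Lang conjecture with a new and unconditional uniform specialisation theorem: a single finite set of points on a curve separates the sections of all abelian schemes of a given dimension over that curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is devoted to the following conjecture \cite[Conjecture~1.11]{BJK}.

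\begin{conjecture}[van Bommel--Javanpeykar--Kamenova]\label{conj}
Over an algebraically closed field $k$ of characteristic zero, every projective variety without rational curves is mildly bounded.
\end{conjecture}

We first recall the terminology. Let $X$ be a variety and $C$ a smooth irreducible curve over $k$. We say that a finite set $\Sigma\subset C(k)$ is a \emph{test set for $X$} if the evaluation map
\[
\mathrm{Hom}_k(C,X)\longrightarrow X(k)^{\Sigma}
\]
has finite fibres. The variety $X$ is \emph{mildly bounded} if every such $C$ has a test set for $X$.

Javanpeykar introduced this notion in \cite{JAut} in order to pass from finiteness of integral points over number rings to finiteness over finitely generated rings. For that purpose one needs $k=\Qbar$, where the points of $\Sigma$ cannot be chosen generically. In \cite{BJK}, Conjecture \ref{conj} is proved for curves, for varieties finite over an abelian variety, for surfaces of maximal Albanese dimension, and for groupless surfaces with a non-constant map to an abelian variety.

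To treat subvarieties of general type we use the geometric Lang conjecture, whose proof was announced in December 2026 \cite[Theorem~14.1]{OAI}. We need it only in the form recorded in \cite[Theorem~3.4]{Stable}.

\begin{theorem}[OpenAI]\label{thm:lang}
Every smooth projective complex variety of general type has a dense open subset such that all integral closed subvarieties meeting this subset are of general type.
\end{theorem}

Theorem \ref{thm:main} and Corollaries \ref{cor:cases} and \ref{cor:pers} below rely on this preprint. The results of Section \ref{sec:introspec} do not.

\subsection{Mildly bounded projective varieties}
Call a normal projective variety \emph{flat} if it has a finite \'etale cover by an abelian variety.

\begin{definition}
A projective variety $X$ over $k$ \emph{satisfies} (F) if, for every algebraically closed extension $L$ of $k$, every integral closed subvariety of $X_L$ of Kodaira dimension at most zero has flat normalisation.
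\end{definition}

Such a variety has no rational curves. Our main result is as follows.

\begin{theorem}[Mild boundedness]\label{thm:main}
A projective variety over $k$ which satisfies {\rm (F)} is mildly bounded over $k$.
\end{theorem}

We know of no projective variety over $\Qbar$ which has no rational curves and fails (F). In particular, the hypotheses on the Albanese map in \cite[Theorems~1.12 and~1.13]{BJK} can be dropped.

\begin{corollary}\label{cor:cases}
Conjecture \ref{conj} holds for $X$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\dim X\leq 2$.
\item $X$ is an integral threefold of non-zero Kodaira dimension.
\item $X$ is a smooth connected threefold which is not an \'etale quotient of a simply connected Calabi--Yau threefold.
\item $k\subset\CC$ and $X_\CC$ carries a large complex local system, that is, one with infinite monodromy on the normalisation of every positive-dimensional integral closed subvariety.
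\end{enumerate}
\end{corollary}

For smooth surfaces of general type with no rational or elliptic curves, (i) also follows from the hyperbolicity theorem of Guo--Hou--Xie \cite{GHX}.

\subsection{Uniform specialisation}\label{sec:introspec}
Theorem \ref{thm:lang} leaves a Diophantine problem. Let $\cA\to S$ be an abelian scheme. A map $C\to\cA$ consists of a map $b\colon C\to S$ and a section of $b^*\cA$. For a single $b$, such sections are controlled by Silverman's specialisation theorem \cite{Silverman}. However, the points one has to choose depend on the height of $b$, whereas a test set must work for all $b$ at once. In \cite[Corollary~6.4]{BJK} this difficulty is avoided by assuming that there are only finitely many non-constant maps $C\to S$. We overcome it with an estimate that involves neither heights nor fields of definition.

\begin{theorem}[Counting torsion values]\label{thm:count}
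For every $g\geq1$ there is a constant $c(g)$ with the following property. Let $K$ be a field of characteristic zero, let $U\subset\mathbb{A}^1_K$ be the complement of $r$ geometric points, let $G\to U$ be a semi-abelian scheme of relative dimension at most $g$, and let $P\in G(U)$ have infinite order. Then, for every integer $B\geq 1$,
\[
\#\{n\in\{1,\dots,B\}\cap U(K) \mid P(n)\text{ is torsion}\}\ \leq\ c(g)\,(r+1)\log\Big(2+\frac{B}{r+1}\Big).
\]
\end{theorem}

Thus an arithmetic progression of torsion values has length $O_g(r+1)$. This is optimal in $r$, as the section $1+(t-1)\cdots(t-r)$ of $\Gm$ shows.

\begin{corollary}[Uniform specialisation]\label{cor:spec}
Let $C$ be a smooth irreducible curve over $k$ and let $g\geq1$. There is a finite set $\Sigma\subset C(k)$ such that, for \textbf{every} semi-abelian scheme $G\to C$ of relative dimension at most $g$, the map $G(C)\to\prod_{c\in\Sigma}G_c(k)$ is injective.
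\end{corollary}

\begin{theorem}\label{thm:total}
A semi-abelian scheme over a mildly bounded variety is mildly bounded.
\end{theorem}

For instance, moduli spaces of polarised abelian varieties with level structure are mildly bounded by \cite{JL}. Hence so are the universal abelian schemes over them.

The proof of Theorem \ref{thm:count} is $p$-adic. The closest earlier work known to us is that of Lawrence--Zannier \cite{LZ}, who use $p$-adic logarithms to study the torsion values of one section of one abelian scheme; see also \cite{MP}. The differential equation we use is Manin's \cite{Manin}. Counting zeros by means of such equations goes back to Coleman \cite{Coleman} and, in higher order, to Balakrishnan--Dogra \cite{BD}. What is new here is the uniformity: the prime $p$ depends only on $g$, so the reduction of $G$ at $p$ may be arbitrarily bad.

\subsection{Persistence of arithmetic hyperbolicity}
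A variety $X$ over $k$ is \emph{arithmetically hyperbolic} if a model of $X$ over a finitely generated subring of $k$ has finitely many points in every larger finitely generated subring of $k$. The Arithmetic Persistence Conjecture \cite[Conjecture~1.20]{BJK} predicts that this property survives every extension of algebraically closed fields.

\begin{corollary}\label{cor:pers}
Let $X$ be a variety over $k$, not necessarily proper, which is quasi-finite over a semi-abelian scheme over a projective variety satisfying {\rm (F)}. If $X$ is arithmetically hyperbolic over $k$, then $X_L$ is arithmetically hyperbolic over every algebraically closed extension $L$ of $k$.
\end{corollary}

\subsection{What remains open}
We do not prove Conjecture \ref{conj} in full. Grant the existence of good minimal models. By the decomposition theorem \cite{HP}, a variety without rational curves can then fail (F) in only two ways.

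First, a subvariety may be the image of a generically finite morphism from a product with a Calabi--Yau or irreducible symplectic factor. This is not expected to happen. Second, a subvariety may be normalised by the quotient of an abelian variety by a finite group which does not act freely. This does happen over $\CC$, as very general Kummer varieties of dimension at least three have no rational curves \cite{Pirola}. Our method does not reach this case, because we cannot bound the number of times a curve of given genus passes through the branch locus.

\subsection{Outline of paper}
In Section \ref{sec:ode} we bound the number of singularities of Manin's equation. In Section \ref{sec:disc} we count torsion values on a $p$-adic disc which avoids these singularities. Section \ref{sec:spec} contains the proofs of Theorem \ref{thm:count}, Corollary \ref{cor:spec} and Theorem \ref{thm:total}. Sections \ref{sec:gt} and \ref{sec:ngt} deal with subvarieties which are, respectively are not, of general type. We prove Theorem \ref{thm:main} and its corollaries in Section \ref{sec:mb}.

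\begin{con}
The field $k$ is algebraically closed of characteristic zero. Varieties are reduced, separated and of finite type. The Kodaira dimension of an integral projective variety is that of a resolution. In this paper a \emph{semi-abelian scheme} is an extension of an abelian scheme by a torus, so the toric rank does not jump.
\end{con}

\section{Differential equations for logarithms of sections}\label{sec:ode}
Let $K,U,G,P$ be as in Theorem \ref{thm:count}. In Sections \ref{sec:ode}--\ref{sec:spec}, implied constants depend only on $g$. The data descend to a finitely generated field, so we may take $K=\CC$.

\subsection{Preliminary reductions}
Let $A$ be the abelian quotient of $G$. Suppose that the image of $P$ in $A$ has infinite order. We view it as a section of $(A\times A^\vee)^4$, which is principally polarised by Zarhin's trick, and we pass to the cover of $U$ trivialising the $3$-torsion.

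Otherwise a multiple of $P$ lies in the torus. The torus splits over a Galois cover whose group is a finite subgroup of $\mathrm{GL}_g(\ZZ)$, and hence embeds in $\mathrm{GL}_g(\FF_3)$. On that cover some character sends our multiple of $P$ to a unit of infinite order.

Changing notation, we obtain in both cases:
\begin{itemize}
\item a Galois cover $t\colon C\to\PP^1$ by a smooth projective irreducible curve, \'etale over $U$, whose group embeds in $\mathrm{GL}_{16g}(\FF_3)$;
\item a group scheme $G$ over $C^\circ=t^{-1}(U)$ of relative dimension $h\leq 8g$, which is either $\Gm$ or a principally polarised abelian scheme with level $3$ structure;
\item a section $P\in G(C^\circ)$ of infinite order, which is torsion at every point above a torsion value of the original section.
\end{itemize}
By Riemann--Hurwitz, the genus $\gamma$ of $C$ and the cardinality of $S=C\setminus C^\circ$ are $O(r+1)$. In the abelian case $G$ has semi-stable reduction. We write $\overline G\to C$ for the identity component of its N\'eron model, and we replace $P$ by a multiple so that $P\in\overline G(C)$.

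\subsection{Bounding the singularities}
Put $F=\CC(C)$ and $\partial=d/dt$. For a non-zero invariant relative form $\omega$ on $G$, let $L_\omega\in F[\partial]$ be the monic operator of least order which annihilates the de Rham class of $\omega$ under the Gauss--Manin connection. Its order is at most $2h$. Write $P=\exp\lambda$ locally on $C^\circ(\CC)$, and set
\[
\mu_\omega=L_\omega\langle\omega,\lambda\rangle .
\]
This does not depend on $\lambda$, because $L_\omega$ annihilates the periods of $\omega$.

\begin{lemma}\label{lem:T}
There are invariant forms $\omega_1,\dots,\omega_h$, regular over $C^\circ$ and linearly independent over $F$, and a set $T\subset\mathbb{A}^1(\CC)$ containing $\mathbb{A}^1\setminus U$, such that:
\begin{enumerate}
\item $\#T=O(r+1)$;
\item the coefficients of each $L_{\omega_i}$ are regular on $t^{-1}(\mathbb{A}^1\setminus T)$;
\item each $\mu_{\omega_i}$ is a rational function, and is either zero or invertible on $t^{-1}(\mathbb{A}^1\setminus T)$.
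\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'$ be the pull-back to $C$ of the reduced divisor $\mathbb{A}^1\setminus U$. Then $\deg D'=O(r+1)$, and $\partial$ is a section of $T_C(-\log S)(D')$.

If $G=\Gm$, take $\omega=dx/x$. Then $L_\omega=\partial$, and the poles of $\mu_\omega=\partial P/P$ are bounded by $D'$. So $\mu_\omega$ vanishes identically or has $O(r+1)$ zeros and poles.

Now let $G$ be abelian. The Hodge bundle $\mathcal{E}=(\Lie\overline G)^\vee$ is a subbundle of the canonical extension $\overline\cH$ of $H^1_{\rm dR}(G/C^\circ)$, whose connection has logarithmic poles along $S$ with nilpotent residues \cite{Deligne,FC}. Moreover $\mathcal E$ is nef \cite{Griffiths}. Let $D$ be an effective divisor of degree $2\gamma$ supported above $\infty$. By Serre duality $H^1(C,\mathcal E(D-x))=0$ for all $x\in C$, so $\mathcal E(D)$ is globally generated. Choose global sections $\omega_1,\dots,\omega_h$ of it which are independent over $F$.

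Let $\omega$ be one of them and let $n$ be the order of $L_\omega$. We have $\nabla_\partial^j\omega\in H^0(C,\overline\cH(D+jD'))$. These sections generically span a $\nabla$-stable subbundle $\cH'\subset\overline\cH$ of rank $n$. Its residues are nilpotent, so $\deg\cH'=0$. For $0\leq j\leq n$, let $W_j$ be the exterior product of the $\nabla_\partial^i\omega$ with $0\leq i\leq n$ and $i\neq j$. Each $W_j$ is a section of $(\det\cH')(nD+n^2D')$, and $W_n\neq0$. By Cramer's rule the coefficients of $L_\omega$ are $\pm W_j/W_n$. Their poles are therefore bounded by $D''=\mathrm{div}(W_n)$, which has degree $O(r+1)$.

Near any point of $C$, including the points of $S$, we can write $P=\exp\lambda$ with $\lambda$ a holomorphic section of $\Lie\overline G$. Hence $\mu_\omega$ is meromorphic on $C$, with poles bounded by $D+nD'+D''$. So it is rational, and it vanishes identically or has $O(r+1)$ zeros and poles.

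In both cases we take for $T$ the union of $\mathbb{A}^1\setminus U$ with the finite images under $t$ of all the zeros and poles just counted.
\end{proof}

\section{Sections over $p$-adic discs}\label{sec:disc}
We begin by choosing the prime. For each $h\leq 8g$, let $M_h$ be the moduli scheme over $\QQ$ of principally polarised abelian varieties of dimension $h$ with level $3$ structure. Choose a smooth projective compactification with simple normal crossings boundary. Extend the universal Gauss--Manin connection to a vector bundle with logarithmic connection on it \cite{Deligne}. These finitely many objects spread out over $\ZZ[1/N]$ for some $N$. Fix a prime $p>3^{16g}$ not dividing $N$. It depends only on $g$, and it does not divide $\#\mathrm{GL}_{16g}(\FF_3)$.

Fix an isomorphism of fields $\CC\cong\CC_p$. We work with Berkovich spaces over $\CC_p$. Let $a\in\ZZ$ and $e\geq0$ be such that the disc
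\[
\DD=\{|t-a|\leq|p|^e\}
\]
is disjoint from $T$, and put $s=(t-a)/p^e$. A finite \'etale Galois cover of $\DD$ of degree prime to $p$ is trivial \cite[Theorem~6.3.2]{Berkovich}. So $C$ splits over $\DD$, and we identify $\DD$ with one of the sheets. Throughout this section we assume that $P$ is torsion at some point of $\DD(\CC_p)$.

\subsection{The logarithm is analytic}
The formal exponential converges on a sufficiently small relative open polydisc in $\Lie G|_\DD$, and identifies it with an open subgroup $G_0$ of $G^{\rm an}|_\DD$. The next lemma needs no hypothesis of good reduction.

\begin{lemma}\label{lem:log}
There is an integer $m\geq1$ such that $mP$ maps $\DD$ into $G_0$.
\end{lemma}

\begin{proof}
If $G=\Gm$, then $P$ is a unit on $\DD$ which takes a root of unity as a value. Some power of $P$ is therefore of the form $1+u$ with $\|u\|<1$, and its $p$-power powers converge to $1$.

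Let $G$ be abelian. Since $\DD$ is compact and $G_0$ is an open subgroup, it suffices to find, for each Berkovich point $z\in\DD$, a positive multiple of $P(z)$ in $G_0$. Let $H$ be a finite extension of the completed residue field of $z$ over which $G_z$ has split semi-stable reduction. The additive value group $\Gamma\subset\RR$ of $H$ contains $\QQ$, and $\Gamma/\QQ$ is free of finite rank. The residue field $\kappa$ of $H$ is finitely generated over $\overline\FF_p$.

As $G[3]$ is constant, the Galois cover of $C^\circ$ obtained by adjoining $G[3^j]$ and the $3^j$-division points of $P$ has a $3$-group as its Galois group. It therefore splits over $\DD$. Thus all $3$-power torsion points of $G_z$ and all $3$-power division points of $P(z)$ are $H$-rational.

We use Raynaud's uniformisation \cite{BL}. There are a semi-abelian variety $E$ over $H$ and a free abelian subgroup $\Lambda\subset E(H)$ of rank $\tau$ such that $G_z(H')=E(H')/\Lambda$ for all finite extensions $H'/H$. There is also a homomorphism $\val\colon E(\overline H)\to\RR^\tau$ which maps $E(H)$ into $\Gamma^\tau$ and $\Lambda$ onto a lattice. Its kernel consists of the integral points of a formal group scheme, whose special fibre $\overline E$ is an extension of an abelian variety by a split torus.

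Lift $P(z)$ to $x\in E(H)$. Every $3$-power division point of an element of $\Lambda+\ZZ x$ has $H$-rational image in $G_z$, and so lies in $E(H)$. Since $\Gamma/\QQ$ is free, this gives $\val(\Lambda+\ZZ x)\subset\QQ^\tau$. Hence there are $m\geq1$ and $\ell\in\Lambda$ with $\val(mx-\ell)=0$.

Let $\overline x\in\overline E(\kappa)$ be the reduction of $mx-\ell$. Multiplication by $3$ is finite \'etale, so all $3$-power division points of all multiples of $\overline x$ are $\kappa$-rational. By the Lang--N\'eron theorem, the $\kappa$-points of the abelian quotient of $\overline E$ form a finitely generated group modulo torsion. So a positive multiple of $\overline x$ lies in the torus. The group $\kappa^*/\overline\FF_p^{\,*}$ is free abelian, so that multiple is torsion.

Thus a positive multiple of $P(z)$ comes from the kernel of reduction. Its $p$-power multiples tend to zero, and so eventually lie in $G_0$.
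\end{proof}

Put $\lambda_p=m^{-1}\log(mP)$, an analytic section of $\Lie G$ over the whole of $\DD$. It vanishes at every torsion value of $P$, because the fibres of $G_0$ are torsion-free. It is not identically zero, because $P$ has infinite order.

\subsection{The equation and its coefficients}
Let $\omega$ be one of the forms of Lemma \ref{lem:T}, let $n$ be the order of $L_\omega$, and put $y=\langle\omega,\lambda_p\rangle\in\CC_p\langle s\rangle$. The following lemma expresses the algebraicity of Manin's map \cite{Manin}.

\begin{lemma}\label{lem:manin}
We have $L_\omega y=\mu_\omega$ on $\DD$.
\end{lemma}

\begin{proof}
This is clear for $\Gm$, so let $G$ be abelian. Fix $c\in\DD(\CC_p)\subset C^\circ(\CC)$. Let $J$ be the algebraic group of $n$-jets at $c$ of sections of $G$. It is an extension of $G_c$ by a vector group $V$, and $\Lie J$ is the space of $n$-jets of sections of $\Lie G$.

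The linear form $\ell(\lambda)=(L_\omega\langle\omega,\lambda\rangle)(c)$ on $\Lie J$ vanishes on the jets of periods. It thus descends to a holomorphic homomorphism $\chi\colon J(\CC)\to\CC$, and $\chi(j^nP)=\mu_\omega(c)$. The homomorphism $\chi$ gives a holomorphic splitting of the push-out of $J$ along the linear map $\chi|_V$. Since $G_c$ is proper, this splitting is algebraic. Hence $\chi$ is algebraic.

The identity $\chi\circ\exp_J=\ell$ is an identity of formal power series, so it also holds $p$-adically near the origin. If $m$ is as in Lemma \ref{lem:log} and is divisible by a large power of $p$, then $j^n(mP)=\exp_J(m\,j^n\lambda_p)$. Applying $\chi$ gives $\mu_\omega(c)=\ell(j^n\lambda_p)=(L_\omega y)(c)$.
\end{proof}

Put $d=d/ds=p^e\partial$, and write
\[
p^{en}L_\omega=d^n+b_{n-1}d^{n-1}+\dots+b_0,\qquad b_j\in\CC_p\langle s\rangle .
\]
The Gauss norm of $\DD$ induces an absolute value on $F$, and $|df|\leq|f|$ for all $f\in F$.

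\begin{lemma}\label{lem:coeff}
We have $|b_j|\leq1$ for all $j$.
\end{lemma}

\begin{proof}
Again we may assume that $G$ is abelian. Let $\mathcal O$ be the valuation ring of $F$. The moduli point in $M_h(F)$ extends to an $\mathcal O$-point of the compactification over $\ZZ[1/N]$. Pulling back the logarithmic extension gives a free $\mathcal O$-lattice in $H^1_{\rm dR}(G_F/F)$. This lattice is stable under $\nabla_d$, since $d\mathcal O\subset\mathcal O$ and $df/f\in\mathcal O$ for all $f\in F^*$. So the iterates of $\nabla_d$ are uniformly bounded for the norm defined by any basis.

The rest is an argument of Christol--Dwork; see \cite[Chapter~6]{Kedlaya}. Suppose that
\[
\beta=\max_j|b_j|^{1/(n-j)}>1,
\]
and choose $\theta\in\CC_p$ with $|\theta|=\beta$. The operator $\theta^{-1}\nabla_d$ preserves the $\mathcal O$-span of the vectors $\theta^{-j}\nabla_d^j\omega$, $0\leq j<n$. On the reduction of this lattice it acts linearly, by the companion matrix of a polynomial different from $X^n$. That matrix is not nilpotent. So the norm of $\nabla_d^i$ grows at least like $\beta^i$, a contradiction.
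\end{proof}

\begin{proposition}\label{prop:disc}
The section $P$ is torsion at no more than $4h$ points of the disc $\{|s|\leq|p|\}$.
\end{proposition}

\begin{proof}
Since $\lambda_p\neq0$, we can choose $\omega$ among $\omega_1,\dots,\omega_h$ so that $y\neq0$. It suffices to bound the number of zeros of $y$.

Put $\nu=d\mu_\omega/\mu_\omega$, or $\nu=0$ if $\mu_\omega=0$. By Lemma \ref{lem:T}, we have $\nu\in\CC_p\langle s\rangle$ and $|\nu|\leq1$. By Lemmas \ref{lem:manin} and \ref{lem:coeff}, the function $y$ is annihilated by $(d-\nu)\circ p^{en}L_\omega$. This operator is monic of order $n+1$, and its coefficients have norm at most one.

Scale $y$ so that $\max_{j\leq n}|(d^jy)(0)|=1$. Differentiating the equation gives $|(d^iy)(0)|\leq1$ for all $i$. The coefficient of $z^i$ in $y(pz)$ is $(d^iy)(0)\,p^i/i!$. Its valuation is at least $i-i/(p-1)\geq i/2$, and for some $i\leq n$ it is at most $n$. By Strassmann's theorem, $y(pz)$ has at most $2n\leq4h$ zeros with $|z|\leq 1$.
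\end{proof}

\section{Uniform specialisation}\label{sec:spec}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $e\geq0$ there are $p^e$ closed discs of radius $|p|^e$ centred at integers. We say that they have \emph{level $e$}, and we call such a disc \emph{free} if it is disjoint from $T$. Apply Proposition \ref{prop:disc} with the centre chosen in each of the $p$ subdiscs of the next level. It shows that a free disc contains at most $4hp$ integers at which $P$ is torsion.

Choose $b=c_1(r+1)\geq\#T$, where $c_1\geq1$ depends only on $g$. Let $e_0\geq 0$ be minimal with $p^{e_0}\geq B$. The integers $1,\dots,B$ lie in distinct discs of level $e_0$, so at most $b$ of them lie in a disc of that level which is not free. Each of the others lies in a maximal free disc of level at most $e_0$.

A maximal free disc of level $e\geq1$ is contained in a disc of level $e-1$ which meets $T$. So there are at most $\min(p^e,pb)$ maximal free discs of level $e$. The number of torsion values is therefore at most
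\[
b+4hp\sum_{e=0}^{e_0}\min(p^e,pb)=O\Big(b\log\Big(2+\frac Bb\Big)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
Choose a dense open $C'\subset C$ with a finite \'etale map $\pi\colon C'\to U\subset\mathbb{A}^1_k$. Let $\delta$ be its degree and let $r=\#(\mathbb{A}^1\setminus U)$. Choose $B$ so large that
\[
B-r>c(\delta g)(r+1)\log\Big(2+\frac{B}{r+1}\Big),
\]
and put $\Sigma=\pi^{-1}(\{1,\dots,B\}\cap U)$.

Let $P\in G(C)$ vanish on $\Sigma$. The Weil restriction of $G|_{C'}$ along $\pi$ is a semi-abelian scheme of relative dimension at most $\delta g$. By Theorem \ref{thm:count}, the section $P$ is torsion. The torsion subschemes of $G$ are finite \'etale over $C$ and $P$ vanishes somewhere, so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Let $G\to S$ be the semi-abelian scheme and let $C$ be a curve. Take the union of a test set for $S$ and a set as in Corollary \ref{cor:spec}. The values of $f\colon C\to G$ on this union leave finitely many possibilities for the composite $b\colon C\to S$. For each $b$, they determine the section $f$ of $b^*G$.
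\end{proof}

\section{Varieties of general type}\label{sec:gt}
We claim no novelty for the next proposition. We deduce it from Theorem \ref{thm:lang} by the method of fibred powers of \cite{CHM,AV}.

We use the following theorem of Abramovich \cite[Theorem~0.1]{Abramovich}. Let $\mathcal Z\to B$ be a smooth family of positive-dimensional varieties of general type over an irreducible base. For large $m$, the $m$-pointed birational moduli map $\mathcal Z^m_B\dashrightarrow W$ dominates a variety $W$ of general type. This map is generically finite on the general fibre over $B$, since varieties of general type have finite birational automorphism groups.

\begin{proposition}\label{prop:gt}
Let $Y$ be an integral projective variety of general type over $k$, with an ample line bundle $H$. There is a closed subset $\Delta\subsetneq Y$ such that, for each smooth projective irreducible curve $C$, the maps $f\colon C\to Y$ with $f(C)\not\subset\Delta$ have bounded degree.
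\end{proposition}

\begin{proof}
Descend $Y$ to a countable algebraically closed field $k_0\subset k$, and embed $k_0$ in $\CC$. Let $\Delta$ be the closure of the union of the complex subvarieties which are not of general type. It is a proper subset by Theorem \ref{thm:lang}. It is stable under $\mathrm{Aut}(\CC/k_0)$, so it is defined over $k_0$. Any sequence of maps is defined over a countable field, so we may assume that $k=\CC$.

Put $K=\CC(\PP^1)$ and $Y^\circ=Y\setminus\Delta$. As $\overline K\cong\CC$ over $k_0$, every subvariety of $Y_{\overline K}$ meeting $Y^\circ$ is of general type. A variety fibred over a base of general type with fibres of general type is of general type \cite{Viehweg}. By induction on $\delta$, every subvariety of $Y^\delta_{\overline K}$ meeting $(Y^\circ)^\delta$ is of general type.

Choose a map $C\to\PP^1$ of degree $\delta\geq 1$, and let $R$ be the Weil restriction of $Y_{\CC(C)}$ to $K$. Then $R_{\overline K}=Y^\delta_{\overline K}$. A map $f\colon C\to Y$ is a $K$-point of $R$, and its height with respect to $H^{\boxtimes\delta}$ is $\deg f^*H$.

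Suppose that $f_1,f_2,\dots$ meet $Y^\circ$ and have degrees tending to infinity. Let $Z\subset R$ be minimal among the closed subsets containing infinitely many $f_i$, and discard the $f_i$ outside $Z$. Then $Z$ is geometrically integral, of positive dimension and of general type. Each proper closed subset of $Z$ contains only finitely many $f_i$.

Abramovich's theorem gives a complex variety $W$ of general type and a rational map $\psi\colon Z^m\dashrightarrow W_K$ which is generically finite onto its image. By Theorem \ref{thm:lang}, some dense open $W^\circ\subset W$ meets no rational curve, so that $W^\circ(K)=W^\circ(\CC)$. Let $\Omega\subset Z^m$ be a dense open set on which $\psi$ is a quasi-finite morphism to $W^\circ_K$.

Since $Z(K)$ is dense, there are $z_2,\dots,z_m\in Z(K)$ such that $Z\times\{(z_2,\dots,z_m)\}$ meets $\Omega$. The map $\theta=\psi(\,\cdot\,,z_2,\dots,z_m)$ is generically finite onto its image. For almost all $i$, the point $\theta(f_i)$ is constant, and so has height zero. But $\theta$ pulls an ample class back to a big class. Hence an ample height on $Z$ is bounded linearly in terms of the height of $\theta$ on a dense open subset of $Z$. So the heights of the $f_i$ are bounded, a contradiction.
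\end{proof}

\section{Varieties not of general type}\label{sec:ngt}
The following construction is modelled on Koll\'ar's description of abelian fibrations with large fundamental group \cite[\S6]{Kollar}. Here (F) replaces the hypothesis on the fundamental group.

\begin{proposition}\label{prop:ngt}
Let $Y$ be an integral projective variety over $k$ of positive dimension which satisfies {\rm (F)} and is not of general type. Then there are an abelian scheme $\pi\colon\cA\to B$ of relative dimension $g>0$ over a smooth projective variety, a finite group $\Gamma$ acting on $\cA$, and a $\Gamma$-invariant morphism $\varphi\colon\cA\to Y$ with the following properties. Here $z\colon B\to Y$ is the restriction of $\varphi$ to the zero section.
\begin{enumerate}
\item The morphism $\varphi$ is a $\Gamma$-torsor over a dense open $Y^\circ\subset Y$, and it is finite on each fibre of $\pi$.
\item The group $\Gamma$ acts freely on all of $\cA$.
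\item The map $z\circ\pi$ takes finitely many values on each fibre of $\varphi$.
\item The map $z$ is quasi-finite on $B^\circ=\pi(\varphi^{-1}(Y^\circ))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an ample line bundle $H$ on $Y$. Since $Y$ has no rational curves, every rational map to $Y$ from a regular noetherian $k$-scheme is a morphism \cite[Proposition~6.2]{GLL}.

\emph{Step 1: the generic fibre.} By (F), the Kodaira dimension of $Y$ is non-negative. Let $K\subset k(Y)$ be the function field of the base of the Iitaka fibration, and let $V\subset Y_K$ be the closure of its generic fibre. Then $V_{\overline K}$ is integral of dimension $g>0$ and Kodaira dimension zero. By (F), its normalisation has a finite \'etale cover by an abelian variety $A$.

We may take this cover to correspond to a characteristic subgroup of the fundamental group. Then $\overline K(A)/k(Y)$ is Galois. Its Galois group $\Pi$ acts semi-linearly on $A$ and preserves the morphism $\varphi\colon A\to Y$.

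The line bundle $\varphi^*H$ is ample. The points of $A$ about which it is symmetric form a finite, non-empty, $\Pi$-stable set. Take one of them as the origin. The others are then killed by some integer $n\geq3$, so $\Pi$ permutes $A[n]$. Let $\Pi_0$ be the kernel of this action and put $\Gamma=\Pi/\Pi_0$.

An automorphism of $A$ of finite order which fixes $A[n]$ pointwise is trivial. So $\Pi_0$ maps isomorphically onto $\Gal(\overline K/K')$ for a finite extension $K'/K$. Thus $A$ descends to an abelian variety $A'$ over $K'$ with rational $n$-torsion. The extension $K'(A')/k(Y)$ is Galois with group $\Gamma$, and $\Gamma$ acts faithfully on the set $A'[n]$.

\emph{Step 2: good reduction.} Let $B$ be a smooth projective model of $K'$ on which $\Gamma$ acts. At each prime divisor of $B$, the reduction of $A'$ is semi-stable. Suppose that its toric rank is positive. Over an extension of the completed local ring, $A'$ then has a projective regular model in which every component of the special fibre is uniruled \cite[\S3]{Kunnemann}. The morphism $\varphi$ extends to this model and contracts all rational curves. So $(\varphi^*H)^g$ vanishes on the special fibre. This contradicts ampleness on the generic fibre.

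Hence $A'$ has good reduction in codimension one, and it extends to an abelian scheme $\pi\colon\cA\to B$ by \cite[\S4]{Grothendieck}. The action of $\Gamma$ and the morphism $\varphi$ extend to $\cA$. The bundle $\varphi^*H$ is ample on the generic fibre, and hence on every fibre. This proves (1).

\emph{Step 3: freeness.} Suppose that $\sigma\in\Gamma$ fixes a point of $\cA_b$, where $b\in B(k)$. The variety $\varphi(\cA_b)$ has Kodaira dimension at most zero, so its normalisation $V'$ is flat. The finite map $\cA_b\to V'$ is \'etale, because both sides are smooth with torsion canonical bundle. Thus $\sigma|_{\cA_b}$ is a deck transformation with a fixed point, and so it is the identity. The $n$-torsion sections are disjoint, are permuted by $\sigma$, and all meet $\cA_b$. So $\sigma$ preserves each of them, and $\sigma=1$. This proves (2).

\emph{Step 4: the zero section.} Write $\varphi^*H=N+\pi^*z^*H$. Then $N$ is relatively ample, symmetric and trivial along the zero section. Hence $[2]^*N=4N$. For $M$ sufficiently ample on $B$, the class $N$ is the limit of the ample classes $4^{-j}[2^j]^*(N+\pi^*M)$. So $N$ is nef. A curve contracted by $\varphi$ is therefore contracted by $z\circ\pi$, which gives (3).

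Finally, let $T\subset B$ be a complete integral curve contracted by $z$. Since $[2]$ has degree $4^g$, the relation $[2]^*N=4N$ gives $N^{g+1}\cdot\cA_T=0$. So $(\varphi^*H)^{g+1}\cdot\cA_T=0$, and $\varphi$ is not generically finite on $\cA_T$. Therefore $T$ does not meet $B^\circ$, which gives (4).
\end{proof}

\section{Mild boundedness and persistence}\label{sec:mb}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (F) passes to closed subvarieties, and a finite set containing a test set is a test set. By noetherian induction, it suffices to treat an integral $Y$ of positive dimension which satisfies (F) and whose proper closed subvarieties are mildly bounded. Let $C$ be a smooth irreducible curve with smooth completion $\overline C$. Maps $C\to Y$ extend to $\overline C$. By the induction hypothesis we may disregard the maps into any given proper closed subset.

Suppose that $Y$ is of general type. By Proposition \ref{prop:gt}, we need only consider maps of bounded degree. As $Y$ has no rational curves, bend-and-break \cite[Proposition~3.1]{Debarre} shows that only finitely many of them take a given value at a given point.

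Suppose that $Y$ is not of general type, and apply Proposition \ref{prop:ngt}. Choose a connected finite \'etale cover $q\colon C'\to\overline C$ which trivialises the finitely many $\Gamma$-torsors on $\overline C$. Let $f\colon\overline C\to Y$ meet $Y^\circ$. Pulling back $\varphi$ over $f^{-1}(Y^\circ)$ and completing gives a $\Gamma$-cover of $\overline C$ with an equivariant map to $\cA$. By (2), this cover is \'etale. Hence $f\circ q=\varphi\circ f'$ for some $f'\colon C'\to\cA$.

Since $\dim B<\dim Y$, the subvariety $z(B)\subset Y$ is mildly bounded. Choose a finite set $\Sigma'\subset q^{-1}(C)(k)$ which is a test set for $z(B)$ and which satisfies Corollary \ref{cor:spec} for the curve $q^{-1}(C)$ and the integer $g$. Prescribe the values of $f$ on $q(\Sigma')$.

By (3), there are finitely many possibilities for the values of $z\pi f'$ on $\Sigma'$, and hence for the map $z\pi f'$. The map $b=\pi f'$ meets $B^\circ$, so by (4) there are finitely many possibilities for $b$. Fix one of them. By (1), the section $f'$ of $b^*\cA$ has finitely many possible values on $\Sigma'$. By Corollary \ref{cor:spec}, these values determine $f'$. So there are only finitely many $f$.
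\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Let $X$ have no rational curves. We verify (F). By the Lefschetz principle we may work over $\CC$. Let $V$ be the normalisation of a positive-dimensional subvariety of Kodaira dimension at most zero. Then $V$ has no rational curves. If $\dim V\leq3$, its Kodaira dimension is zero, since otherwise it would be uniruled.

If $V$ is a curve, it is elliptic. If $V$ is a surface, its minimal model maps to $V$ by a birational morphism. A K3 or Enriques surface has an ample divisor supported on rational curves \cite{MM}, and such a divisor cannot be contracted. So the minimal model is abelian or bielliptic. It has no negative curves, so it equals $V$. This proves (i) and (ii).

In case (iii) it remains to consider $V=X$ of Kodaira dimension zero. Then $K_X$ is nef by the cone theorem, and torsion by abundance for threefolds. By the Beauville--Bogomolov decomposition, some finite \'etale cover of $X$ is an abelian threefold, the product of a K3 surface and an elliptic curve, or a simply connected Calabi--Yau threefold. The second contains rational curves and the third is excluded.

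In case (iv) we use \cite[Th\'eor\`eme~1]{CCE}. It shows that a finite \'etale cover of a resolution of $V$ is birational to a smooth fibration in tori over a variety of general type. The base is a point by \cite{Viehweg}. So an abelian variety $A$ has a generically finite dominant rational map to $V$. This map is a morphism, and it is finite because its source is an abelian variety.

The image of $\pi_1(A)$ in $\pi_1(V)$ has finite index. After passing to finite \'etale covers of $V$ and $A$, we may thus assume that the monodromy group on $V$ is free abelian. The monodromy is then trivial on any curve contracted by the Albanese morphism of $V$. By largeness, that morphism is finite. The composite $A\to V\to\mathrm{Alb}(V)$ is a finite morphism of abelian varieties, so it is unramified. Hence $A\to V$ is unramified, and it is \'etale since $V$ is normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pers}]
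Let $k\subset K\subset L$ be an algebraically closed intermediate field. Condition (F) is stable under base change to $K$, and mild boundedness passes from the target to the source of a quasi-finite morphism. So $X_K$ is mildly bounded by Theorems \ref{thm:main} and \ref{thm:total}. By Javanpeykar's criterion \cite{JAut}, restated in \cite[Theorem~7.1]{BJK}, an arithmetically hyperbolic variety which is mildly bounded over all such $K$ remains arithmetically hyperbolic over $L$.
\end{proof}

\end{document}
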